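\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\Vert {#1}\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bQ}{\mathbf{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Exact asymptotics at the critical mass for Gibbs measures associated with radial NLS on the ball}
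\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Gibbs measure of the radial mass-critical focusing nonlinear Schr\"odinger equation on the unit ball of $\R^d$ is normalizable at the ground state mass, for every $d\geq2$. We compute the tail of its potential energy up to a factor $1+o(1)$, and we decide exactly which lower order powers, with which coefficients, can be added to the energy. These results follow from a local limit theorem for the mass and the potential energy. For $d=2$ they sharpen a theorem of Xian (2022).
\end{abstract}

\section{Introduction}
In this paper, we determine the exact weight that the radial focusing Gibbs measure gives to highly concentrated functions. On the disc, this turns Xian's finiteness theorem \cite{X} into an asymptotic formula. In higher dimensions, it also establishes the finiteness.

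Let $\B$ be the unit ball of $\R^d$, $d\geq2$, and put
\[
p=2+\frac4d,\qquad q=2+\frac2d .
\]
The mass-critical focusing nonlinear Schr\"odinger equation (NLS)
\[
i\partial_tu+\Delta u+|u|^{p-2}u=0,\qquad u|_{\partial\B}=0,
\]
conserves the mass $M(u)$ and the Hamiltonian $\frac12\int|\nabla u|^2-V(u)$, where
\[
M(u)=\int|u|^2,\qquad V(u)=\frac1p\int|u|^p .
\]
We will also perturb the Hamiltonian by a multiple of $W(u)=\int|u|^q$.

Let $\{e_n\}$ be a real orthonormal basis of $L^2_{rad}(\B)$ made of Dirichlet eigenfunctions, with $-\Delta e_n=z_n^2e_n$. The free Gaussian measure $\mu$ is the law of $\sum_n z_n^{-1}g_ne_n$, where all $\Re g_n,\Im g_n$ are independent with law $\mathcal N(0,1)$.\footnote{With this normalization $\mu$ has the formal density $\exp(-\frac12\int|\nabla u|^2)$ on which the arguments of \cite{OST,X} are based, and the threshold is the mass of $Q$. Any other variance amounts to multiplying $u$ by a constant.} For $m>0$ and $\beta\in\R$, define
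\[
\Z(m,\beta)=\E_\mu\big[e^{V+\beta W};\,M\leq m\big],\qquad
d\rho_{m,\beta}=\Z(m,\beta)^{-1}e^{V+\beta W}\mathbf 1_{M\leq m}\,d\mu ,
\]
the latter when $\Z(m,\beta)<\infty$. The usual Gibbs measure is the case $\beta=0$. Let $Q$ be the ground state, that is, the positive radial decaying solution of $-\Delta Q+Q=Q^{p-1}$ on $\R^d$. Write
\[
M_*=M(Q),\qquad V_*=V(Q)=\tfrac d4M_*,\qquad W_*=W(Q).
\]

Measures of this kind were introduced on the circle by Lebowitz-Rose-Speer \cite{LRS}, and Bourgain \cite{B} proved their invariance. Oh-Sosoe-Tolomeo \cite{OST} showed that the critical measure on the circle is normalizable up to and including the ground state mass. On the disc, Tzvetkov \cite{T} treated subcritical powers. Bourgain-Bulut \cite{BB} treated the critical power with small mass, and remarked that their argument applies to balls of higher dimension. The threshold on the disc was found in \cite{OST}, and the endpoint was settled in \cite{X}.

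\begin{theorem}[Focusing Gibbs measure on the disc \cite{OST,X}]
If $d=2$, then $\Z(m,0)<\infty$ if and only if $m\leq M_*$.
\end{theorem}

Quantitative versions of the endpoint result are known on the circle. H\"ofer-Nikov \cite{HN} showed that the density is slightly better than integrable. Very recently, Zhang-Zhao-Zong \cite{ZZZ} proved that the tail of the potential energy at level $R$ is $\exp(-(c+o(1))\sqrt R)$ with an explicit $c$, and that conditioning on this tail produces a single soliton. Their theorem is the closest precedent of ours. We work in the radial setting, in all dimensions $d\geq 2$, and we find the polynomial prefactor and the constant as well as the exponential rate. We do not treat the circle, which has an additional translation mode.

It is convenient to measure concentration by
\[
\Lambda(u)=\big(V(u)/V_*\big)^{1/2},
\]
so that $\Lambda=t$ for the soliton $t^{d/2}Q(t\,\cdot)$. Let $1=\kappa_0>\kappa_1\geq\kappa_2\geq\cdots$ be the eigenvalues of $(1-\Delta)^{-1}Q^{p-2}$ on real radial functions, and set
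\[
\cD=\prod_{j\geq1}(1-\kappa_j)\big(1-(p-1)\kappa_j\big).
\]
We will see that $0<\cD<1$.

\begin{theorem}[Main result]\label{thm:main}
Let $d\geq2$ and $\beta_c=1/W_*$.
\begin{enumerate}[(a)]
\item $\Z(m,\beta)<\infty$ if and only if either $m<M_*$, or $m=M_*$ and $\beta<\beta_c$.
\item As $t\to\infty$,
\[
\E_\mu\big[e^{V};\,M\leq M_*,\ \Lambda>t\big]=(C_d+o(1))\,t^{\frac{d-1}2}e^{-t},\qquad
C_d=\frac{d\sqrt{pM_*}\;e^{-p/(8M_*)}}{2^{d/2}\,\Gamma(d/2)\sqrt{\cD}} .
\]
\item The criterion in (a) is unchanged if $\mu$ is conditioned on $M=m$ instead of being restricted to $M\leq m$.
\end{enumerate}
\end{theorem}

On the disc, for example, one may add $\beta\int|u|^3$ to the exponent at the critical mass precisely when $\beta\int Q^3<1$. The question answered by (c) was raised for the circle in \cite{OST}, following Oh-Quastel \cite{OQ}. The conditioned measure is defined in Section \ref{sec:fixed}.

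Theorem \ref{thm:main} is a consequence of a local statement that holds for every mass. Throughout the paper $A=(m/M_*)^{1/2}$, and
\[
\Psi_\beta(m,t)=-\big(A^{2-p}-1\big)V_*t^2+\big(\beta W_*A-A^{-p/2}\big)t .
\]

\begin{theorem}[Local asymptotics]\label{thm:local}
Fix $\beta\in\R$, $k>3$ and a compact interval $I\subset(0,\infty)$. As $t\to\infty$,
\[
\E_\mu\big[e^{V+\beta W};\,(M,\Lambda)\in R\big]=(1+o(1))\,|R|\,c_\beta(m)\,t^{\frac{d+3}2}e^{\Psi_\beta(m,t)},
\]
uniformly over $m\in I$ and over coordinate rectangles $R\ni(m,t)$ with side lengths in $[t^{-k},t^{-3}]$. The function $c_\beta$ is given by \eqref{eq:c}. It is positive and continuous, and $2c_0(M_*)=C_d$.
\end{theorem}

\begin{corollary}\label{cor}
Let $d\geq2$.
\begin{enumerate}[(a)]
\item (Sharp integrability) For nondecreasing $F:[0,\infty)\to[0,\infty)$, we have $F(\Lambda)\in L^1(\rho_{M_*,0})$ if and only if $\int_1^\infty F(t)\,t^{(d-1)/2}e^{-t}\,dt<\infty$.
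\item (Other powers) Let $\beta>0$. The expectation $\E_\mu[e^{V+\beta\int|u|^a};M\leq M_*]$ is finite for $2\leq a<q$ and infinite for $q<a\leq p$.
\item (Approach to the threshold) Let $m=M_*-\epsilon$ with $\epsilon\downarrow0$. If $\beta=\beta_c$, then
\[
\Z(m,\beta)=(C+o(1))\,\epsilon^{-(d+1)/4},
\]
and the law of $\epsilon\Lambda^2$ under $\rho_{m,\beta}$ tends to the $\chi^2$ law with $(d+1)/2$ degrees of freedom. If $\beta>\beta_c$, then
\[
\Z(m,\beta)=(C+o(1))\,\epsilon^{-d/2}\exp\frac{(\beta/\beta_c-1)^2}{2\epsilon},
\]
and $\epsilon\Lambda\to\beta/\beta_c-1$ in probability. In both cases $C=C(d,\beta)>0$.
\end{enumerate}
\end{corollary}

The first step of the proof also applies when the ball is replaced by a trap. For radial functions and the operator $-\Delta+|x|^\alpha$ with $\alpha>2$, Dinh-Rougerie-Tolomeo-Wang \cite{DRTW} proved normalizability for $m<M_*$ and its failure for $m>M_*$. We settle the remaining case for $d\geq2$.

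\begin{theorem}[Trapping potentials]\label{thm:trap}
Let $d\geq2$ and $\alpha>2$, and let $\mu_\alpha$ be defined as $\mu$, using $-\Delta+|x|^\alpha$ on $L^2_{rad}(\R^d)$. Then $\E_{\mu_\alpha}[e^{V+\beta W};M\leq M_*]<\infty$ for all $\beta\in\R$.
\end{theorem}

\subsection{Strategy of the proof}
As in \cite{OST,X}, we separate a neighborhood of the solitons from its complement, and we use the nondegeneracy of $Q$ in the neighborhood. The local analysis is an instance of Laplace's method for Gaussian integrals, for which see Ellis-Rosen \cite{ER}. We depart from \cite{OST,X} in that we use no coordinates along the dilation orbit of $Q$.

Instead, we fix the values of $M$ and $V$. They determine a scale $\lambda^{-1}$, and we tilt $\mu$ by $e^{-\lambda^2M/2}$. The normalizing constant of the tilt is a Bessel function of size $\lambda^{(d-1)/2}e^{-\lambda}$. This is the cost of making the mass of the fluctuations small, the mechanism identified on the circle in \cite{ZZZ}. After rescaling, we are left with a field of covariance $(1-\Delta)^{-1}$ whose $L^p$ norm is required to be large. The relevant inequality is then the Sobolev inequality for $H^1\subset L^p$, whose radial optimizers have no dilation symmetry.

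Away from these optimizers, Gaussian concentration is enough. Near them, we integrate out two real coordinates by solving the two constraints on $M$ and $V$. What remains is a Gaussian integral, which converges to an explicit limit. Finally, on a soliton of scale $\lambda^{-1}$ we have $\beta W\approx\beta W_*\lambda$. The competition of this term with $e^{-\lambda}$ explains the values of $q$ and $\beta_c$.

\subsection{The outline of the paper}
Section \ref{sec:prelim} collects the facts we need about $Q$ and about Gaussian measures. Section \ref{sec:tilt} carries out the tilt. Sections \ref{sec:far} and \ref{sec:near} treat the regions away from and near the solitons, and Section \ref{sec:quad} evaluates the limiting Gaussian integral. The results stated above are deduced in Section \ref{sec:proofs}.

\section{Notation and preliminary}\label{sec:prelim}
We write $X\lesssim Y$ for $X\leq CY$. Constants may depend on $d,\beta,k,I$, and all errors are uniform in $m\in I$. The norm of $L^a$ is $\norm{\cdot}_a$. We regard $\cH=H^1_{rad}(\R^d;\C)$ as a real Hilbert space, with inner product $(g,h)=\Re\int(\nabla g\cdot\nabla\bar h+g\bar h)$ and norm $\norm{\cdot}_{\cH}$. The subspace $\cH_\lambda$ consists of the functions that vanish outside $\lambda\B$. Since $2q=2+p$, we have
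\begin{equation}\label{eq:W}
W(u)\leq\big(pM(u)V(u)\big)^{1/2}.
\end{equation}

\subsection{Eigenfunctions and eigenvalues}
The $z_n$ are the positive zeros of the Bessel function $J_\nu$, $\nu=\frac d2-1$, and $z_n=\pi n+O(1)$. The product formula for $I_\nu$ and the asymptotics $I_\nu(\lambda)=(1+o(1))e^\lambda/\sqrt{2\pi\lambda}$ (see \cite[Chapter 10]{NIST}) give
\begin{equation}\label{eq:D}
\begin{aligned}
D(\lambda):=\E_\mu\big[e^{-\lambda^2M/2}\big]&=\prod_n\Big(1+\frac{\lambda^2}{z_n^2}\Big)^{-1}=\frac{(\lambda/2)^\nu}{\Gamma(d/2)I_\nu(\lambda)}\\
&=(1+o(1))\frac{2^{1-d/2}\sqrt{2\pi}}{\Gamma(d/2)}\lambda^{\frac{d-1}2}e^{-\lambda}.
\end{aligned}
\end{equation}

\subsection{The ground state}
The following facts are classical; see \cite{W,K,CGNT,F} and, for the compact embedding, \cite{S}.

\begin{proposition}\label{prop:Q}
The ground state $Q$ is unique, and $Q,\nabla Q$ decay exponentially. Moreover:
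\begin{enumerate}[(1)]
\item $N:=\norm Q_{\cH}^2=\norm Q_p^p=pV_*=M_*+2V_*$.
\item For $h\in\cH$ we have $\norm h_p\leq S\norm h_{\cH}$, where $S=\norm Q_p/\sqrt N$. Equality holds only for $h\in\C Q$. The embedding $\cH\subset L^p$ is compact.
\item The operator $L_+=-\Delta+1-(p-1)Q^{p-2}$ has no nonzero radial $H^1$ function in its kernel.
\end{enumerate}
\end{proposition}

The orthogonal complement of $\C Q$ in $\cH$, and its part in $\cH_\lambda$, are
\[
\cN=\Big\{h\in\cH:\int Q^{p-1}h=0\Big\},\qquad \cN_\lambda=\cN\cap\cH_\lambda .
\]
Let $\bQ$ be the orthogonal projection of $Q$ onto $\cH_\lambda$, and let $N_\lambda=\norm{\bQ}_{\cH}^2\leq N$. Comparison with a smooth truncation of $Q$ shows that $\norm{Q-\bQ}_{\cH}=O(e^{-c\lambda})$. Hence $Q-\bQ$ is exponentially small in $L^2\cap L^p$, and $N-N_\lambda=O(e^{-c\lambda})$. We have the orthogonal decomposition $\cH_\lambda=\C\bQ\oplus\cN_\lambda$.

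\subsection{Gaussian measures}
For a closed real subspace $E\subset\cH_\lambda$, let $\gamma_E$ be the law of $\sum_j\xi_jh_j$. Here $\{h_j\}$ is an orthonormal basis of $E$, and the $\xi_j$ are independent real standard Gaussians. An orthogonal splitting of $E$ yields a splitting into independent fields. If $F$ is a continuous seminorm on $L^2\cap L^p$ and $F(h)\leq L\norm h_{\cH}$ on $E$, the Gaussian concentration inequality \cite[Section 7.1]{L} states that
\begin{equation}\label{eq:conc}
\gamma_E\big(\pm(F-\E F)\geq y\big)\leq e^{-y^2/(2L^2)},\qquad y\geq0 .
\end{equation}

Let $G(x)=\sup\{|h(x)|^2:\norm h_{\cH}\leq1\}$. Integrating $\partial_rh$ or $\partial_r|h|^2$ along a ray gives the usual radial bounds
\begin{equation}\label{eq:G}
G(x)\lesssim|x|^{2-d}(1+|\log|x||)\quad(|x|\leq1),\qquad G(x)\lesssim|x|^{1-d}\quad(|x|\geq1).
\end{equation}

\begin{lemma}\label{lem:size}
Let $\lambda\geq2$, let $E$ have codimension at most $3$ in $\cH_\lambda$, and let $v$ have law $\gamma_E$. Then
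\[
\E\norm v_p\lesssim\log\lambda,\qquad \E\norm v_2=\sqrt\lambda+O(1).
\]
\end{lemma}
\begin{proof}
We have $\E|v(x)|^2\leq2G(x)$. Since $(d-2)p/2<d\leq(d-1)p/2$, the bounds \eqref{eq:G} give $\E\norm v_p^p\lesssim\int_{\lambda\B}G^{p/2}\lesssim\log\lambda$.

If $E=\cH_\lambda$, then $\E\norm v_2^2=2\sum_n\lambda^2/(\lambda^2+z_n^2)=\lambda+O(1)$. Removing one basis vector changes this quantity by at most $1$. Finally, $\norm v_2$ has bounded variance by \eqref{eq:conc}.
\end{proof}

\section{Reduction to a massive field}\label{sec:tilt}
Given $m$ and $t$, set
\[
\lambda=A^{-p/2}t,\qquad s=A\lambda,\qquad w(x)=\lambda^{1-d/2}u(x/\lambda).
\]
For $m\in I$, the three parameters $t,\lambda,s$ are comparable. By scaling,
\[
M(w)=\lambda^2M(u),\qquad V(w)=\lambda^{p-2}V(u),\qquad W(w)=\lambda^{q-1}W(u),
\]
and $\norm w_{\cH}^2=\norm{\nabla u}_2^2+\lambda^2\norm u_2^2$ for $u\in H^1_0(\B)$. So, under the probability measure $D(\lambda)^{-1}e^{-\lambda^2M/2}d\mu$, the field $w$ has law $\gamma_{\cH_\lambda}$. We denote probability and expectation for this field by $\PP$ and $\E$. Thus, for $F\geq0$,
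\begin{equation}\label{eq:tilt}
\E_\mu[F]=D(\lambda)\,\E\big[e^{M(w)/2}F\big].
\end{equation}
The parameters are chosen so that $(M(u),\Lambda(u))=(m,t)$ exactly when $w$ has the same $L^2$ and $L^p$ norms as $sQ$. We first record a rough bound.

\begin{lemma}\label{lem:crude}
For fixed $m>0$ and large $t$,
\[
\mu(M\leq m,\ \Lambda\geq t)\leq D(\lambda)\exp\big(-A^{2-p}V_*t^2+Ct\log t\big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:tilt}, the left side is at most $D(\lambda)e^{s^2M_*/2}\,\PP(\norm w_p\geq s\norm Q_p)$. By \eqref{eq:conc} with $L=S$ and Lemma \ref{lem:size}, the last probability is at most $\exp(-Ns^2/2+Ct\log t)$. It remains to note that $(N-M_*)s^2/2=V_*s^2=A^{2-p}V_*t^2$.
\end{proof}

Now let $R$ be as in Theorem \ref{thm:local}, and define
\[
\Phi(w)=\big(M(w),\,s^{2-p}V(w)\big),\qquad \Theta(w)=\lambda^{1-q}W(w)-A^qW_*\lambda .
\]
Since $\Phi(w)=(\lambda^2M(u),A^{2-p}V_*\Lambda(u)^2)$, the event $(M,\Lambda)\in R$ takes the form
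\[
\cE=\{\Phi(w)\in R'\}.
\]
Here $R'$ is a rectangle of diameter $O(1/\lambda)$ that contains $s^2(M_*,V_*)$, and
\begin{equation}\label{eq:area}
|R'|=(1+o(1))\,2A^{2-p}V_*\,t\lambda^2|R|\gtrsim\lambda^{-2k}.
\end{equation}
On $\cE$ we have $V(u)=V_*t^2+o(1)$ and $M(w)=s^2M_*+o(1)$. Therefore \eqref{eq:tilt} gives
\begin{equation}\label{eq:reduce}
\E_\mu\big[e^{V+\beta W};(M,\Lambda)\in R\big]=(1+o(1))\,D(\lambda)\,e^{V_*t^2+\beta W_*At+s^2M_*/2}\;\cI,
\end{equation}
where $\cI=\E[e^{\beta\Theta(w)};\cE]$. The next three sections prove the following.

\begin{proposition}\label{prop:key}
With $\cG$ the positive continuous function defined in \eqref{eq:calG},
\[
\cI=(1+o(1))\,\frac{|R'|}{2s}\,e^{-Ns^2/2}\;\cG\Big(-\frac1{2A},\,\beta qA^{q-1}\Big).
\]
\end{proposition}

We call a contribution to $\cI$ \emph{negligible} if it is $O(\lambda^{-j}e^{-Ns^2/2})$ for every $j$. By \eqref{eq:area}, such contributions may be discarded.

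\section{Away from the soliton manifold}\label{sec:far}
Write $w=\zeta\bQ+v$, where $\zeta=N_\lambda^{-1}\int Q^{p-1}w\in\C$. The field $v$ has law $\gamma_{\cN_\lambda}$ and is independent of $\zeta$.

\begin{lemma}\label{lem:far}
For every fixed $\eta>0$, the contribution of $\{\norm v_p\geq\eta s\}$ to $\cI$ is negligible.
\end{lemma}
\begin{proof}
We begin with a stability statement. Let
\[
S_\epsilon=\sup_{\norm h_{\cH}=1}\big(\norm h_p+\epsilon S\operatorname{dist}_{\cH}(h,\C Q)\big).
\]
We claim that $S_\epsilon=S+o(\epsilon)$ as $\epsilon\downarrow0$. Choose $h_\epsilon$ attaining the supremum up to $\epsilon^2$. Then $\norm{h_\epsilon}_p\to S$. By Proposition \ref{prop:Q}(2), every weak limit point of $h_\epsilon$ is an optimizer of norm one. So the convergence is strong and $\operatorname{dist}_{\cH}(h_\epsilon,\C Q)\to0$, which proves the claim. We may therefore fix $\epsilon>0$ such that
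\begin{equation}\label{eq:gap}
\frac{\norm Q_p+\epsilon\eta}{S_\epsilon}>\frac{\norm Q_p}{S}=\sqrt N .
\end{equation}

Consider the seminorm $F(w)=\norm w_p+\epsilon\norm v_p$. If $w\in\cH_\lambda$, then
\[
\norm v_{\cH}^2=\norm w_{\cH}^2-N_\lambda^{-1}\Big|\int Q^{p-1}w\Big|^2\leq\operatorname{dist}_{\cH}(w,\C Q)^2,
\]
because $N_\lambda\leq N$. Hence $F\leq S_\epsilon\norm\cdot_{\cH}$ on $\cH_\lambda$. Also $\E F\lesssim\log\lambda$ by Lemma \ref{lem:size}.

On $\cE\cap\{\norm v_p\geq\eta s\}$ we have $F\geq s(\norm Q_p+\epsilon\eta)-1$. By \eqref{eq:conc} and \eqref{eq:gap}, this event has probability at most $e^{-Ns^2/2-cs^2}$ for large $t$. This suffices, since $\Theta=O(\lambda)$ on $\cE$ by \eqref{eq:W}.
\end{proof}

\section{The soliton neighborhood}\label{sec:near}
The functionals $\Phi$, $\Theta$ and $\norm v_p$, as well as the law of $v$, are invariant under phase rotations. We may thus replace $\zeta$ by $r=|\zeta|$. From now on
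\[
w=r\bQ+v,
\]
where $r>0$ is independent of $v$ and has density $N_\lambda re^{-N_\lambda r^2/2}$.

Let $g_\lambda\in\cN_\lambda$ represent the functional $h\mapsto\Re\int Qh$ on $\cN_\lambda$. Put $\sigma_\lambda=\norm{g_\lambda}_{\cH}$ and $f=g_\lambda/\sigma_\lambda$. The spaces $\cN_\lambda$ increase and their union is dense in $\cN$. Hence $g_\lambda$ converges to the vector $g$ that represents the same functional on $\cN$. Since $Q$ is not a multiple of $Q^{p-1}$, we have $\sigma:=\norm g_{\cH}>0$. We split
\[
v=\tau f+v',\qquad\text{so that}\qquad\Re\int Qv=\sigma_\lambda\tau .
\]
Here $\tau$ has the standard Gaussian density $\varphi$, the field $v'$ has law $\gamma_{\cN_\lambda\cap f^\perp}$, and the two are independent. Define
\begin{gather*}
B(v)=\frac12\int Q^{p-2}\big((p-1)(\Re v)^2+(\Im v)^2\big),\\
\ell(v)=\Re\int Q^{q-1}v,\qquad Y(v)=s^{2-p}\norm v_p^p .
\end{gather*}
By H\"older's inequality and $2q=2+p$, we have $|\ell(v)|^2\lesssim B(v)\lesssim\norm v_p^2$. The following proposition is proved in Section \ref{sec:quad}.

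\begin{proposition}\label{prop:quad}
\begin{enumerate}[(1)]
\item There are $\epsilon_0,C>0$ such that $\int e^{(1+\epsilon_0)B}d\gamma_E\leq C$ for every $\lambda$ and every closed real subspace $E\subset\cN_\lambda$.
\item Let $\tau^\circ=y/\sigma_\lambda$ and $v^\circ=\tau^\circ f+v'$. As $\lambda\to\infty$, uniformly for bounded $y,b\in\R$,
\[
\sigma_\lambda^{-1}\varphi(\tau^\circ)\,\E\big[e^{B(v^\circ)+b\ell(v^\circ)}\big]\longrightarrow\cG(y,b),
\]
where, for a constant $\omega=\omega(d)\geq0$,
\begin{equation}\label{eq:calG}
\cG(y,b)=\Big(\frac p{2\pi M_*\cD}\Big)^{1/2}\exp\Big(\frac{\omega b^2}2-\frac p{2M_*}\Big(y-\frac{bW_*}{pq}\Big)^2\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Expansion around the ground state}
\begin{lemma}\label{lem:taylor}
Suppose that $s/2\leq r\leq2s$, that $\norm v_2+\norm v_p\lesssim s$, and that $\int Q^{p-1}v=0$. Then, uniformly in $0<\epsilon\leq\frac12$,
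\begin{align}
r^{2-p}V(w)&=r^2V_*+B(v)+O\big(\epsilon B(v)+\epsilon^{2-p}Y(v)+e^{-c\lambda}\big),\label{eq:TV}\\
\Theta(w)&=q(r/\lambda)^{q-1}\ell(v)+O\big(|r-s|+s^{-1}\norm v_2(B(v)+Y(v))^{1/2}+e^{-c\lambda}\big).\label{eq:TW}
\end{align}
\end{lemma}
\begin{proof}
Replacing $\bQ$ by $Q$ costs $O(e^{-c\lambda})$. For $z\in\C$,
\[
\tfrac1p|1+z|^p=\tfrac1p+\Re z+\tfrac12\big((p-1)(\Re z)^2+(\Im z)^2\big)+O\big(\epsilon|z|^2+\epsilon^{2-p}|z|^p\big).
\]
Indeed, the remainder is $O(|z|^3)$ for $|z|\leq\epsilon$, and it is $O(|z|^2+|z|^p)$ for all $z$. Take $z=v/(rQ)$, multiply by $r^2Q^p$ and integrate. The linear term vanishes, and we obtain \eqref{eq:TV}.

In the same way, $|1+z|^q=1+q\Re z+O(|z|^2+|z|^q)$ yields
\[
W(rQ+v)=r^qW_*+qr^{q-1}\ell(v)+O\Big(r^{q-2}\int Q^{q-2}|v|^2+\int|v|^q\Big).
\]
By Cauchy-Schwarz and $2q-4=p-2$, the two integrals are $O(\norm v_2B(v)^{1/2})$ and $O(\norm v_2\,s^{q-2}Y(v)^{1/2})$. Since $A^q\lambda=\lambda^{1-q}s^q$, this gives \eqref{eq:TW}.
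\end{proof}

Let $\eta\leq\norm Q_p/4$ and let $t$ be large. On $\cE\cap\{\norm v_p\leq\eta s\}$, the triangle inequality gives $s/2\leq r\leq2s$, and then $\norm v_2\lesssim s$. So Lemma \ref{lem:taylor} applies. Inserting $s^{2-p}V(w)=s^2V_*+O(1/\lambda)$ in \eqref{eq:TV}, we get
\begin{equation}\label{eq:constraint}
V_*r^{2-p}(s^p-r^p)=B(v)+O\big(\epsilon B(v)+\epsilon^{2-p}Y(v)+\lambda^{-1}\big).
\end{equation}
By convexity of $x\mapsto x^{p/2}$, Taylor's formula and $N=pV_*$, the left side satisfies
\begin{equation}\label{eq:convex}
0\leq V_*r^{2-p}(s^p-r^p)-\tfrac N2(s^2-r^2)\lesssim(s-r)^2 .
\end{equation}
Its absolute value is also comparable to $s|s-r|$. Hence
\begin{equation}\label{eq:r}
|r-s|\lesssim s^{-1}\big(1+B(v)+Y(v)\big).
\end{equation}

\subsection{Higher order term}
Set $\vartheta=1/(2d+4)$ and
\[
\cS=\Big\{v':\ \norm{v'}_p\leq\lambda^\vartheta,\ \big|\norm{v'}_2-\sqrt\lambda\big|\leq\lambda^\vartheta\Big\}.
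\]
We say that $v$ is \emph{regular} if $|\tau|\leq\lambda^\vartheta$ and $v'\in\cS$. By Lemma \ref{lem:size} and \eqref{eq:conc},
\begin{equation}\label{eq:irreg}
\PP(v\text{ is not regular})\lesssim\exp(-c\lambda^{2\vartheta}).
\end{equation}

\begin{lemma}\label{lem:irreg}
The contribution to $\cI$ of those $v$ that are not regular is negligible.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$ with $(1+2\epsilon)^2\leq1+\epsilon_0$. By Lemma \ref{lem:far}, we may restrict to $\norm v_p\leq\eta s$, for a small $\eta$ chosen below. On $\cE$ and for large $t$, \eqref{eq:constraint} and \eqref{eq:convex} then give
\[
\tfrac N2r^2\geq\tfrac N2s^2-(1+\epsilon)B(v)-C_\epsilon Y(v)-1,
\]
while \eqref{eq:TW} and \eqref{eq:r} give
\[
|\beta\Theta(w)|\leq\epsilon B(v)+Y(v)+C_\epsilon .
\]
The constant $C_\epsilon$ does not depend on $\eta$.

For $y\leq Ns^2/2$ we have $\PP(Nr^2/2\geq y)\lesssim e^{-y}$, since $N-N_\lambda$ is exponentially small. Integrating in $r$ first, we bound the contribution in question by a constant times
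\[
e^{-Ns^2/2}\,\E\Big[e^{(1+2\epsilon)B(v)+(C_\epsilon+1)Y(v)};\ \norm v_p\leq\eta s,\ v\text{ not regular}\Big].
\]
Apply H\"older's inequality with exponents $1+2\epsilon$, $a$, $a$, where $a=2+1/\epsilon$. The factor containing $B$ is bounded by Proposition \ref{prop:quad}(1). The factor containing the irregular event decays faster than any power of $\lambda$, by \eqref{eq:irreg}.

For the remaining factor, observe that on $\{\norm v_p\leq\eta s\}$,
\[
Y(v)\leq2^ps^{2-p}\big(\E\norm v_p\big)^p+2^p\eta^{p-2}\big(\norm v_p-\E\norm v_p\big)_+^2 .
\]
The first term is $o(1)$ by Lemma \ref{lem:size}. So \eqref{eq:conc} shows that $\E[e^{a(C_\epsilon+1)Y};\norm v_p\leq\eta s]$ is bounded, provided $\eta$ is small enough in terms of $\epsilon$.
\end{proof}

\subsection{Change of variables}
\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:irreg}, it is enough to integrate over regular $v$. For such $v$,
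\[
\norm v_p\lesssim\lambda^\vartheta,\qquad B(v)\lesssim\lambda^{2\vartheta},\qquad Y(v)\lesssim\lambda^{2-p+p\vartheta},\qquad\norm v_2\lesssim\sqrt\lambda .
\]
Note that $2\vartheta\leq\frac14$ and $p\vartheta=\frac{p-2}4$. Consequently, with $\epsilon=\lambda^{-1/2}$, the errors in \eqref{eq:TV} and \eqref{eq:constraint} are $o(1)$. Put
\[
y=-\frac1{2A},\qquad b=\beta qA^{q-1},
\]
and let $\tau^\circ,v^\circ$ be as in Proposition \ref{prop:quad}. On $\cE$, \eqref{eq:r} gives $|r-s|\lesssim\lambda^{2\vartheta-1}$. Hence \eqref{eq:constraint}, \eqref{eq:convex} and \eqref{eq:TW} yield
\begin{equation}\label{eq:onE}
\tfrac N2r^2=\tfrac N2s^2-B(v)+o(1),\qquad\beta\Theta(w)=b\,\ell(v)+o(1).
\end{equation}

Fix $v'\in\cS$. We view $\Phi$ as a $C^1$ function of $(r,\tau)$ on the convex set
\[
\Omega=\{|r-s|\leq1,\ |\tau|\leq\lambda^\vartheta\}.
\]
This set contains every $(r,\tau)$ that remains to be counted. All estimates below are uniform in $v'\in\cS$.

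On $\Omega$, the function $w/s$ tends to $Q$ in $L^2\cap L^p$. We also have $\int Qf=\sigma_\lambda\to\sigma$ and $\int Q^{p-1}f=0$. Differentiating $M(w)$ and $V(w)$ in the directions $\bQ$ and $f$, we find
\[
d\Phi=s\,(J+o(1)),\qquad J=\begin{pmatrix}2M_*&2\sigma\\ N&0\end{pmatrix},\qquad|\det J|=2\sigma N .
\]
As $\Omega$ is convex, $|\Phi(z)-\Phi(z')|\gtrsim s|z-z'|$ for $z,z'\in\Omega$. By the contraction principle, the image of the unit disc centered at $z^\circ=(s,\tau^\circ)$ contains a disc of radius $cs$ centered at $\Phi(z^\circ)$.

At $z^\circ$ we have $w=s\bQ+v^\circ$. Since $2sy=-\lambda$ and $M(v^\circ)=\lambda+O(\lambda^{1/2+\vartheta})$,
\[
M(w)=s^2M_*+2sy+M(v^\circ)+o(1)=s^2M_*+O(\lambda^{1/2+\vartheta}).
\]
By \eqref{eq:TV}, also $s^{2-p}V(w)=s^2V_*+O(\lambda^{2\vartheta})$. So $R'$ lies within $O(\lambda^{1/2+\vartheta})=o(s)$ of $\Phi(z^\circ)$. It follows that $\Phi$ maps $U=\Omega\cap\Phi^{-1}(R')$ bijectively onto $R'$, and that
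\[
|U|=(1+o(1))\frac{|R'|}{2\sigma Ns^2},\qquad|\tau-\tau^\circ|\lesssim\lambda^{\vartheta-1/2}\quad\text{on }U.
\]
In particular, on $U$ we have $B(v)=B(v^\circ)+O(\lambda^{2\vartheta-1/2})$ and $\ell(v)=\ell(v^\circ)+o(1)$. Together with \eqref{eq:onE}, this shows that on $U$
\[
e^{\beta\Theta(w)}\,N_\lambda re^{-N_\lambda r^2/2}\,\varphi(\tau)=(1+o(1))\,Ns\,e^{-Ns^2/2}\,\varphi(\tau^\circ)\,e^{B(v^\circ)+b\ell(v^\circ)} .
\]
Integrating over $U$ and then over $v'$, we see that the regular $v$ contribute
\[
(1+o(1))\,\frac{|R'|}{2s}\,e^{-Ns^2/2}\;\sigma_\lambda^{-1}\varphi(\tau^\circ)\,\E\big[e^{B(v^\circ)+b\ell(v^\circ)};\,v'\in\cS\big].
\]
Finally, $B(v^\circ)+b\ell(v^\circ)\leq(1+\epsilon_0/2)B(v')+C$. By H\"older's inequality, Proposition \ref{prop:quad}(1) and \eqref{eq:irreg}, dropping the condition $v'\in\cS$ changes the expectation by $o(1)$. Proposition \ref{prop:quad}(2) completes the proof.
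\end{proof}

\section{Quadratic part: a spectral analysis}\label{sec:quad}
\begin{proof}[Proof of Proposition \ref{prop:quad}]
The operator $K=(1-\Delta)^{-1}Q^{p-2}$ on the real-valued functions in $\cH$ satisfies $(Kh,h)=\int Q^{p-2}h^2$. It is nonnegative, and its trace is $\int Q^{p-2}G$, which is finite by \eqref{eq:G}. Also $KQ=Q$.

Expanding Proposition \ref{prop:Q}(2) to second order at $Q$ gives $(p-1)(Kh,h)\leq\norm h_{\cH}^2$ for real $h\in\cN$. An eigenfunction of $K$ with eigenvalue $1/(p-1)$ would lie in the kernel of $L_+$. Hence $(p-1)\kappa_1<1$.

Define $T$ on $\cN$ by $(Th,h)=2B(h)$. It acts as $(p-1)K$ on real parts and as $K$ on imaginary parts. Thus $T$ is nonnegative and of trace class, with $\norm T<1$ and $\det(1-T)=\cD\in(0,1)$. The compression $T_E$ of $T$ to a subspace $E$ has no larger norm or trace. Diagonalizing $T_E$, we get
\[
\int e^{(1+\epsilon_0)B}d\gamma_E=\det\big(1-(1+\epsilon_0)T_E\big)^{-1/2}\leq e^{C\operatorname{tr}T}
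\]
as soon as $(1+\epsilon_0)\norm T<1$. This proves (1).

For (2), let $T_\lambda$ be the compression of $T$ to $\cN_\lambda$, and let $k_\lambda\in\cN_\lambda$ represent $\ell$. Put
\[
\varsigma_\lambda^2=\big((1-T_\lambda)^{-1}g_\lambda,g_\lambda\big),\quad
\chi_\lambda=\big((1-T_\lambda)^{-1}g_\lambda,k_\lambda\big),\quad
\omega_\lambda=\big((1-T_\lambda)^{-1}k_\lambda,k_\lambda\big).
\]
The expression in (2) is the value at $y$ of the continuous density of $\Re\int Qv$ under the finite measure $e^{B+b\ell}d\gamma_{\cN_\lambda}$. Completing the square shows that this measure has total mass $\det(1-T_\lambda)^{-1/2}e^{b^2\omega_\lambda/2}$. After normalization, $\Re\int Qv$ is Gaussian with mean $b\chi_\lambda$ and variance $\varsigma_\lambda^2$. So the expression equals
\[
\det(1-T_\lambda)^{-1/2}\,(2\pi\varsigma_\lambda^2)^{-1/2}\exp\Big(\frac{\omega_\lambda b^2}2-\frac{(y-b\chi_\lambda)^2}{2\varsigma_\lambda^2}\Big).
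\]
The projections onto $\cN_\lambda$ converge strongly to the identity of $\cN$. Hence $T_\lambda$, extended by zero, converges to $T$ in trace norm. The determinant therefore tends to $\cD$, and $\varsigma_\lambda^2,\chi_\lambda,\omega_\lambda$ tend to the corresponding quantities $\varsigma^2,\chi,\omega$ for $\cN$.

It remains to compute $\varsigma^2$ and $\chi$. The vector $h=(1-T)^{-1}g$ is the unique real $h\in\cN$ with $L_+h-Q\in\R Q^{p-1}$. Let $\dot Q=\frac d2Q+x\cdot\nabla Q$. The ground state equation and its scaling give
\[
L_+Q=-(p-2)Q^{p-1},\qquad L_+\dot Q=-2Q .
\]
Integration by parts gives $\int Q^{a-1}\dot Q=(\frac d2-\frac da)\int Q^a$. For $a=2,q,p$ this equals $0$, $W_*/q$ and $2N/p$ respectively. It follows that $h=\frac1pQ-\frac12\dot Q$, and
\[
\varsigma^2=\int Qh=\frac{M_*}p,\qquad\chi=\int Q^{q-1}h=\frac{W_*}p-\frac{W_*}{2q}=\frac{W_*}{pq}.
\]
This is \eqref{eq:calG}.
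\end{proof}

\section{Proof of the main results}\label{sec:proofs}
\subsection{The local asymptotics and the mass cutoff}
\begin{proof}[Proof of Theorem \ref{thm:local}]
Insert Proposition \ref{prop:key}, \eqref{eq:D} and \eqref{eq:area} in \eqref{eq:reduce}. The exponent is
\[
V_*t^2+\beta W_*At-V_*s^2-\lambda=\Psi_\beta(m,t).
\]
The remaining factors combine to $|R|\,c_\beta(m)\,t^{(d+3)/2}$, with
\begin{equation}\label{eq:c}
c_\beta(m)=\frac{2^{1-d/2}\sqrt{2\pi}}{\Gamma(d/2)}\,V_*\,A^{1-p(d+5)/4}\;\cG\Big(-\frac1{2A},\,\beta qA^{q-1}\Big).
\end{equation}
Since $V_*=dM_*/4$, formula \eqref{eq:calG} gives $2c_0(M_*)=C_d$.
\end{proof}

\begin{lemma}\label{lem:int}
As $t_0\to\infty$, uniformly over $m\in I$ and intervals $\mathcal J\subset[t_0,\infty)$ of length at least one,
\[
\E_\mu\big[e^{V+\beta W};\,M\leq m,\ \Lambda\in\mathcal J\big]=(1+o(1))\,2A^pc_\beta(m)\int_{\mathcal J}t^{\frac{d-1}2}e^{\Psi_\beta(m,t)}\,dt .
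\]
For unbounded $\mathcal J$, the two sides are finite or infinite together.
\end{lemma}
\begin{proof}
By subdivision, we may assume that $\mathcal J\subset[t_0,t_0+2]$. Let $m_0=\frac12\min I$. Partition $[m_0,m]\times\mathcal J$ into rectangles whose sides are comparable to $t_0^{-4}$. On each of them $\Psi_\beta$ varies by $o(1)$. So Theorem \ref{thm:local} shows that this region contributes
\[
(1+o(1))\int_{\mathcal J}\int_{m_0}^mc_\beta(m')\,t^{\frac{d+3}2}e^{\Psi_\beta(m',t)}\,dm'\,dt .
\]
Now $\partial_m\Psi_\beta=\frac12A^{-p}t^2+O(t)$. The inner integral is therefore dominated by the endpoint $m'=m$, and it equals $(1+o(1))\,2A^pt^{-2}$ times the integrand there.

By Lemma \ref{lem:crude} and \eqref{eq:W}, the region $M\leq m_0$ contributes at most
\[
\exp\big(\Psi_\beta(m_0,t_0)+Ct_0\log t_0\big).
\]
This is smaller than the main term by a factor $e^{-ct_0^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a),(b)]
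By \eqref{eq:W}, the weight $e^{V+\beta W}$ is bounded on $\{M\leq m,\Lambda\leq t_0\}$. So Lemma \ref{lem:int} shows that $\Z(m,\beta)$ is finite exactly when
\[
\int_1^\infty t^{\frac{d-1}2}e^{\Psi_\beta(m,t)}dt<\infty .
\]
The coefficient of $t^2$ in $\Psi_\beta$ has the sign of $m-M_*$, and $\Psi_\beta(M_*,t)=(\beta/\beta_c-1)t$. This gives (a), including the divergence at $\beta=\beta_c$. Part (b) is Lemma \ref{lem:int} with $\mathcal J=(t,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:main}(b), $\rho_{M_*,0}(\Lambda>t)$ is comparable to $\int_t^\infty y^{(d-1)/2}e^{-y}dy$. Part (a) follows from the layer cake formula.

For (b), we use H\"older's inequality on $\{M\leq M_*\}$. If $2\leq a<q$, it gives $\beta\int|u|^a\leq\frac12\beta_cW+C$. If $q<a\leq p$, it gives $\beta\int|u|^a\geq\beta_cW-C$. Now apply Theorem \ref{thm:main}(a).

For (c), write $\Psi_\beta(M_*-\epsilon,t)=-\frac12a_\epsilon t^2+b_\epsilon t$. The coefficients are smooth in $\epsilon$, with $a_\epsilon=\epsilon+O(\epsilon^2)$ and $b_\epsilon=\beta/\beta_c-1+O(\epsilon)$. Since $\Z(m,\beta)\to\infty$, bounded values of $\Lambda$ can be ignored. By Lemma \ref{lem:int}, it suffices to study the measure
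\[
t^{\frac{d-1}2}e^{-a_\epsilon t^2/2+b_\epsilon t}\,dt .
\]
If $\beta=\beta_c$, substitute $t=y/\sqrt\epsilon$. The measure becomes $\epsilon^{-(d+1)/4}$ times a measure whose density tends to $y^{(d-1)/2}e^{-y^2/2}$, and dominated convergence applies.

If $\beta>\beta_c$, the measure concentrates at $t=b_\epsilon/a_\epsilon$, with width $a_\epsilon^{-1/2}$. Its total mass is
\[
(1+o(1))\,(b_\epsilon/a_\epsilon)^{\frac{d-1}2}\,(2\pi/a_\epsilon)^{1/2}\,e^{b_\epsilon^2/(2a_\epsilon)} .
\]
Since $b_\epsilon^2/a_\epsilon-(\beta/\beta_c-1)^2/\epsilon$ has a finite limit, the claim follows.
\end{proof}

\subsection{Fixed mass}\label{sec:fixed}
Under $\mu$, write $u=\sqrt X e^{i\theta}e_1+u'$ with $u'\perp\C e_1$. The variables $X,\theta,u'$ are independent, $X$ is exponential with rate $z_1^2/2$, and $\theta$ is uniform. Put $u_m=\sqrt{m-M(u')}\,e^{i\theta}e_1+u'$, and define a finite nonzero measure on $\{M=m\}$ by
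\[
\int F\,d\mu^m=\frac{z_1^2}2\,\E_\mu\Big[e^{-z_1^2(m-M(u'))/2}F(u_m);\ M(u')<m\Big].
\]
Then $\mu=\int_0^\infty\mu^m\,dm$, and $\mu^m$ is weakly continuous in $m$. After normalization, it is the measure $\mu$ conditioned on $M=m$.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $\delta=t^{-20}$ and $m_1\leq m_2\leq m_1+\delta$, with both masses within $\delta$ of $m$. The event $\{M(u')<m_1\}$ is contained in $\{M(u')<m_2\}$. On the smaller event, the weights in the definitions of $\mu^{m_1}$ and $\mu^{m_2}$ have ratio $1+O(\delta)$, and $u_{m_2}-u_{m_1}=O(t^{-10})$ in $L^2\cap L^p$. If one of these two functions has $\Lambda\lesssim t$, their values of $\Lambda$ therefore differ by $O(t^{-9})$, and their values of $V+\beta W$ differ by $o(1)$.

Let $\mathcal J\ni t$ be an interval of length comparable to $t^{-4}$. Let $\mathcal J^+$ and $\mathcal J^-$ be obtained by moving its endpoints outward and inward by $t^{-8}$. Averaging the comparison above over the other mass gives
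\begin{align*}
\int_{\Lambda\in\mathcal J}e^{V+\beta W}d\mu^m&\leq\frac{1+o(1)}\delta\,\E_\mu\big[e^{V+\beta W};\,M\in[m,m+\delta],\ \Lambda\in\mathcal J^+\big],\\
\int_{\Lambda\in\mathcal J}e^{V+\beta W}d\mu^m&\geq\frac{1-o(1)}\delta\,\E_\mu\big[e^{V+\beta W};\,M\in[m-\delta,m],\ \Lambda\in\mathcal J^-\big].
\end{align*}
By Theorem \ref{thm:local} with $k=21$, both bounds equal $(1+o(1))\,|\mathcal J|\,c_\beta(m)\,t^{(d+3)/2}e^{\Psi_\beta(m,t)}$. Summing over such intervals, we find that $\int e^{V+\beta W}d\mu^m$ is finite exactly when $\int_1^\infty t^{(d+3)/2}e^{\Psi_\beta(m,t)}dt$ is finite. This is the same condition as in (a).
\end{proof}

\subsection{Trapping potentials}
\begin{proof}[Proof of Theorem \ref{thm:trap}]
Let $E_n$ be the radial eigenvalues of $-\Delta+|x|^\alpha$. For $\alpha>2$ one has $\sum_nE_n^{-1}<\infty$, so the mass is finite almost surely \cite{DRTW}. We repeat the proof of Lemma \ref{lem:crude} with $m=M_*$, so that $s=\lambda=t$. The tilted and rescaled field $w$ now has the Cameron-Martin norm
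\[
\norm h_*^2=\norm h_{\cH}^2+\lambda^{-2-\alpha}\int|x|^\alpha|h|^2 .
\]
Since $\norm h_*\geq\norm h_{\cH}$, inequality \eqref{eq:conc} still holds for the $L^p$ norm with $L=S$, and $\E|w(x)|^2\leq2G(x)$. For $|x|\geq\lambda^3$ we also have
\[
|x|^{d-1}|h(x)|^2\lesssim\int_{|y|\geq|x|}|h||\nabla h|\,dy\leq\big(\lambda^{2+\alpha}|x|^{-\alpha}\big)^{1/2}\norm h_*^2\leq|x|^{-1/3}\norm h_*^2 .
\]
So $\E|w(x)|^2\lesssim|x|^{1-d-1/3}$ in that region. As in Lemma \ref{lem:size}, it follows that $\E\norm w_p\lesssim\log\lambda$. Hence Lemma \ref{lem:crude} holds for $\mu_\alpha$, with $D(\lambda)=\prod_n(1+\lambda^2/E_n)^{-1}$.

Apply the min-max principle with test functions supported in the ball of radius $\varrho=(\lambda^2/2)^{1/\alpha}$. This gives $E_n\leq z_n^2/\varrho^2+\lambda^2/2$, which is at most $\lambda^2$ for $n\leq c\lambda^{1+2/\alpha}$. Thus $D(\lambda)\leq\exp(-c\lambda^{1+2/\alpha})$. Using \eqref{eq:W}, we conclude that for large $t$
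\[
\E_{\mu_\alpha}\big[e^{V+\beta W};\,M\leq M_*,\ t\leq\Lambda<t+1\big]\leq\exp\big(Ct\log t-ct^{1+2/\alpha}\big).
\]
The right side is summable over integers $t$.
\end{proof}

\end{document}
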